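\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Navier--Stokes system with degenerate pressure]{Stability and sharp time decay rates of the compressible Navier--Stokes system with zero sound speed or non-monotone pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

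\begin{abstract}
We study the barotropic compressible Navier--Stokes system in $\R^3$ without capillarity and without the usual assumption $P'>0$. At a constant state with zero sound speed, such as the critical point of a van der Waals fluid, the linearized system is pressureless and does not damp the density. We prove that if $P(\rho)-P(1)\sim\kappa(\rho-1)^m$, the state $\rho=1$ is nonlinearly stable exactly when $m$ is odd and $\kappa>0$. For odd $m\ge3$ and an open set of data, we then obtain
$\|\rho(t)-1\|_{L^\infty}\sim\big(\nu/((m-1)\kappa t)\big)^{1/(m-1)}$,
where $\nu$ is the longitudinal viscosity. For small smooth data the density gradient stays bounded in $L^2\cap L^4$, but the $H^2$ norm can tend to infinity. Thus the uniform bound of Matsumura and Nishida fails at zero sound speed. The stability criterion extends to arbitrary measurable mixtures of phases. Near droplets of any shape and any finite volume, with positive sound speeds, the optimal decay rate is $t^{-3/4}$.
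\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system and related results}
We consider the Cauchy problem
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)-\mathcal Au+\nabla P(\rho)=0,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0)
\end{aligned}\right.
\end{equation}
in $\R^3$, for a density $\rho$ and a velocity $u$. Here $\mathcal A=\mu\Delta+(\mu+\lambda)\nabla\dv$ with $\mu>0$ and $2\mu+3\lambda\ge0$, and we put $\nu=2\mu+\lambda$. A pair $(\bar\rho,0)$ is a static solution whenever $P(\bar\rho)$ is constant.

The stability of a constant state with $P'(\bar\rho)>0$ is well understood. Matsumura and Nishida \cite{MN79,MN80} proved that small $H^3$ perturbations stay small in $H^3$, and that they decay in $L^2$ like $t^{-3/4}$ if they are also small in $L^1$. Hoff \cite{H95,H05} constructed global solutions with discontinuous density near one reference state, and Hu and Wu \cite{HW} found optimal decay rates for such data. Huang, Li and Xin \cite{HLX} obtained classical solutions with large oscillations. For critical Besov spaces we refer to Danchin \cite{D00} and Danchin and Xu \cite{DX}.

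Real fluids have static states that these results do not reach. Consider the van der Waals law at reduced temperature $\mathsf T$,
\begin{equation}\label{vdW}
P(\rho)=\frac{8\mathsf T\rho}{3-\rho}-3\rho^2,\qquad 0<\rho<3 .
\end{equation}
For $\mathsf T=1$ we have $P(\rho)-1=3(\rho-1)^3/(3-\rho)$, so the sound speed vanishes at the critical point $\rho=1$. Global existence and decay at zero sound speed are known for the Navier--Stokes--Korteweg system \cite{CK,KT,KN}, where capillarity restores the dissipation of the density. For \eqref{NS}, Ni and Zhang \cite{NZ} treat the high Mach number limit, in which the sound speed is small but positive. We know of no stability or decay theorem for \eqref{NS} in $\R^3$ with a nonconstant pressure and $P'(\bar\rho)=0$.

For $\mathsf T<1$ there are also discontinuous static states, in which liquid and vapor coexist. Their stability in one dimension goes back to Andrews and Ball \cite{AB}, Pego \cite{P}, and Hoff and Khodja \cite{HK}. The recent results \cite{CHNPS,CPSW} are also one-dimensional. In several dimensions, Feireisl \cite{F} and Bresch and Jabin \cite{BJ} constructed weak solutions for non-monotone pressures. Global results for two compressible fluids separated by a regular interface can be found in \cite{JTW,Z}.

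Our starting point is the work of Li, Ni and Zhang \cite{LNZ} on the pressureless system. They showed that the velocity can decay at the optimal rate although the density has no dissipation. The density remains bounded because $\dv u$ is integrable in time. A low-frequency norm of the density, propagated without decay, then controls the terms in which it appears as a coefficient. At zero sound speed, \eqref{NS} has the same linearization as their system. We use their idea to decide stability in this case and to find the exact rate of relaxation. It also applies to coexisting phases, where the density cannot become constant.

\subsection{Notations and assumptions}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $\jt=1+t$ and $\tau(t)=\min\{1,t\}$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of time and of the data, and $A\simeq B$ means $A\lesssim B\lesssim A$. The space of bounded log-Lipschitz functions is $LL$.

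We subtract the ambient pressure from $P$ and assume the following throughout.
\begin{itemize}
\item[(P)] $P$ is smooth near an interval $I=[\rho_*,\rho^*]\subset(0,\infty)$, it satisfies $P(\rho_*)<0<P(\rho^*)$, and its set $\mathcal Z$ of zeros in $I$ is finite.
\end{itemize}
For \eqref{vdW} and any positive ambient pressure, (P) holds on every sufficiently large compact interval $I\subset(0,3)$. Let $\mathcal S\subset\mathcal Z$ be the nonempty set of zeros at which $P$ passes from negative to positive values. We choose the unit of mass so that $1\in\mathcal S$. A \emph{static state} is a measurable map $\bar\rho:\R^3\to\mathcal Z$. Initial densities always take values in $I$.

We call $\delta>0$ \emph{admissible} if $P$ is smooth near $I'=[\rho_*e^{-2\delta},\rho^*e^{2\delta}]$ and has no zero in $I'\setminus I$, and if, for each $r\in\mathcal Z$, the interval $[re^{-2\delta},re^{2\delta}]$ lies in $I$ and contains no other zero. Every small $\delta$ is admissible. Constants may depend on $P,I,\mu,\lambda$ and $\delta$.

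We use the material derivative $\dot u=\partial_tu+u\cdot\nabla u$ and set
\[
p=P(\rho),\qquad F=\nu\dv u-p,\qquad \omega=\curl u .
\]
The function $F$ is the effective viscous flux. If $X_t$ is the flow of $u$, we write $\wt f(t,y)=f(t,X_t(y))$.

\begin{defn}\label{def}
A \emph{solution} on $[0,T]$ is a distributional solution of \eqref{NS} such that $\rho$ and $1/\rho$ are bounded,
\[
p\in L^\infty_TL^2,\quad u\in L^\infty_TH^1\cap L^1_TLL,\quad \dot u\in L^2_TL^2,\quad \sqrt t\,\dot u\in L^\infty_TL^2\cap L^2_TH^1,
\]
$X_t$ pushes $\rho_0\dd y$ forward to $\rho(t)\dd x$, and for almost every $y$,
\begin{equation}\label{ODE}
\nu\,\partial_t\log\wt\rho=-P(\wt\rho)-\wt F .
\end{equation}
It is \emph{strong} if $(\rho-r,u)\in\mathcal C([0,T];H^2)$ for some $r\in\mathcal Z$ and $u\in L^2_TH^3$.
\end{defn}

In particular $\|\wt f\|_q\simeq\|f\|_q$. We measure the deviation from a static state particle by particle, through
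\[
\sigma(t)=\bar\rho\circ X_t^{-1},\qquad \theta=\log(\rho/\sigma).
\]
When $\bar\rho\equiv1$, this is $\theta=\log\rho$.

\subsection{Main results}
The first two theorems determine which static states are stable.

\begin{thm}[Global existence and uniform stability]\label{T1}
Let $\delta$ be admissible. There are $\eps_0,C>0$ with the following property. If $\bar\rho$ takes its values in $\mathcal S$ and
\[
\eps:=\|\rho_0-\bar\rho\|_2+\|u_0\|_{H^1}\le\eps_0,
\]
then \eqref{NS} has a global solution with $\rho\in I'$ and
\[
\sup_{t\ge0}\big(\|u\|_{H^1}+\|p\|_2\big)+\|(\nabla u,\dot u)\|_{L^2(\R_+;L^2)}\le C\eps .
\]
For almost every $y$ with $|\theta(0,y)|\le\delta$ we have $\sup_t|\wt\theta(t,y)|\le2\delta$, and $\wt\theta(t,y)\to0$ as $t\to\infty$, uniformly in such $y$. If $(\rho_0-1,u_0)\in H^2$, the solution is the unique strong solution.
\end{thm}

\begin{thm}[Instability]\label{T2}
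Let $\delta$ be admissible, and let the static state $\bar\rho$ take a value in $\mathcal Z\setminus\mathcal S$ on a set of positive measure. For every $\eps>0$ there are $T>0$ and a solution on $[0,T]$ with
\[
u_0=0,\qquad\|\rho_0-\bar\rho\|_{L^1\cap L^\infty}\le\eps,\qquad\|\theta(T)\|_\infty>\delta .
\]
If $\bar\rho$ is constant, one can take $\rho_0-\bar\rho\in C_c^\infty$, and the solution is strong.
\end{thm}

\begin{rem}
A constant state at which $P$ vanishes to finite order is therefore stable in $L^\infty$ if and only if the first nonzero derivative of $P$ there has odd order and is positive. For \eqref{vdW}, the critical point is stable and the two spinodal points are unstable, although the sound speed vanishes at all three.
\end{rem}

We now turn to the stable states with zero sound speed. We take $\bar\rho\equiv1$ and assume:
\begin{itemize}
\item[(Z)] $P'\ge0$ near $I$, and $P(r)=\kappa(r-1)^m+O(|r-1|^{m+1})$ with $\kappa>0$ and $m\ge3$ odd.
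\end{itemize}
The first condition follows from the second after shrinking $I$. For \eqref{vdW} with $\mathsf T=1$ it holds on all of $(0,3)$. Set
\begin{gather*}
\alpha=\frac1{m-1},\qquad \Lambda=\Big(\frac{\nu}{(m-1)\kappa}\Big)^{\alpha},\\
\eps=\|\rho_0-1\|_{L^2\cap L^6}+\|u_0\|_{L^1\cap H^1},\qquad \eps_1=\|u_0\|_{L^1\cap H^1}+\eps^{5/3}.
\end{gather*}
The remaining theorems concern the solution constructed in Theorem \ref{T1}.

\begin{thm}[Upper bounds at zero sound speed]\label{T3}
Assume {\rm(Z)}. If $\eps$ is small enough, then for all $t\ge0$,
\begin{gather}
\|\rho-1\|_2\lesssim\eps,\qquad \|u\|_2\lesssim\eps_1\jt^{-2/3},\qquad\|(\nabla u,p)\|_2\lesssim\eps\jt^{-1},\label{up1}\\
\int_t^\infty\|F\|_\infty\dd s\lesssim\eps_1\jt^{-2/3},\label{up2}\\
\|\rho-1\|_\infty\lesssim\jt^{-\alpha},\qquad\int_0^\infty\|\dv u\|_\infty\dd s\lesssim1.\label{up3}
\end{gather}
\end{thm}

\begin{thm}[Exact decay rate]\label{T4}
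Under the assumptions of Theorem \ref{T3}, either $\|\rho(t)-1\|_\infty\le C_*\eps_1\jt^{-2/3}$ for all $t\ge0$, or
\begin{equation}\label{exact}
\lim_{t\to\infty}t^\alpha\|\rho(t)-1\|_\infty=\Lambda\quad\text{and}\quad\liminf_{t\to\infty}t^\alpha\|\rho(t)-1\|_2>0 .
\end{equation}
Here $C_*$ does not depend on the data. In particular, \eqref{exact} holds whenever $\|\rho_0-1\|_\infty>C_*\eps_1$.
\end{thm}

\begin{rem}
The density may be discontinuous and need not be close to $1$ in $L^\infty$. The last condition of Theorem \ref{T4} is open. It holds for every perturbation of a given amplitude once $\eps$ is small, and also for $(\rho_0,u_0)=(e^{\gamma a},\gamma^2b)$ with $a,b\in C_c^\infty$, $a\not\equiv0$ and $\gamma>0$ small. At the van der Waals critical point, \eqref{exact} reads
\[
\|\rho(t)-1\|_\infty\sim\sqrt{\nu/(3t)} .
\]
\end{rem}

The next theorem shows that one derivative of the density is controlled uniformly in time, and that two are not.

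\begin{thm}[Lipschitz bound and growth in $H^2$]\label{T5}
Assume {\rm(Z)}.
\begin{itemize}
\item[(i)] If $(\rho_0-1,u_0)\in H^2$, $\|\nabla\rho_0\|_4\le1$ and $\eps$ is small enough, then
\[
\int_0^\infty\|\nabla u\|_\infty\dd t\le1,\qquad\sup_{t\ge0}\|\nabla\rho\|_{L^2\cap L^4}\lesssim\|\nabla\rho_0\|_{L^2\cap L^4}+\eps_1 .
\]
\item[(ii)] Let $a,b\in C_c^\infty$, and suppose that $a$ has a zero at which $\nabla a\ne0$. For every small $\gamma>0$, the strong solution with data $(e^{\gamma a},\gamma^2b)$ satisfies
\[
\liminf_{t\to\infty}t^{-\alpha/2}\|\nabla^2\rho(t)\|_2>0 .
\]
\end{itemize}
\end{thm}

\begin{rem}
The data in {\rm(ii)} tend to $(1,0)$ in every $H^k$ as $\gamma\to0$. Hence the uniform $H^3$ bound of \cite{MN80} is false under {\rm(Z)}. At the van der Waals critical point the $H^2$ norm grows at least like $t^{1/4}$.
\end{rem}

Finally, we consider coexisting phases with positive sound speeds.

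\begin{thm}[Optimal decay near a phase mixture]\label{T6}
Let $\bar\rho$ be a static state with $P'(\bar\rho)>0$ and $V:=|\{\bar\rho\ne1\}|<\infty$. Suppose that
$\eps_2:=\|\rho_0-\bar\rho\|_{L^1\cap L^\infty}+\|u_0\|_{L^1\cap H^1}$
lies below a threshold independent of $\bar\rho$. Then for all $t\ge0$,
\begin{equation}\label{mix}
\|(\rho-\sigma,u)(t)\|_2\le C_V\eps_2\jt^{-3/4},\qquad\|X_t-{\rm id}\|_6\le C_V\eps_2 .
\end{equation}
For fixed $\bar\rho$ we have $\sup_t\|\rho(t)-\bar\rho\|_2\to0$ as $\eps_2\to0$. If $\int\rho_0u_0\dd x\ne0$, then $\liminf_{t\to\infty}t^{3/4}\|u(t)\|_2>0$.
\end{thm}

\begin{rem}
Theorems \ref{T1} and \ref{T6} are three-dimensional counterparts of the stability results in \cite{P,HK,CHNPS,CPSW}. The density jumps may be large, the phase boundaries need no regularity, and Maxwell's equal-area rule is not required.
\end{rem}

\begin{rem}
We do not address uniqueness for discontinuous densities, and we do not claim that the velocity rates in \eqref{up1} are optimal. For mixtures with $V=\infty$ we prove stability but no rate.
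\end{rem}

\subsection{Strategy of the proofs}
Theorem \ref{T1} follows Hoff's scheme \cite{H95}, with the logarithmic continuation argument of \cite{HLX} and the Lagrangian structure of \cite{HS}. We make two changes. The potential energy of each particle is measured from its own phase, and no time integrability of the pressure is used. The reduction of stability to a scalar equation along particle paths is in the spirit of \cite{AB,P}.

The main step is Theorem \ref{T3}. The argument of \cite{LNZ} does not apply as it stands: if the density is only known to be bounded, then $\nabla P(\rho)$ is a source that does not decay. By Theorem \ref{T2}, the sign of $\kappa$ must also enter. We therefore apply the idea of \cite{LNZ} to $F$ in place of $\dv u$. Equation \eqref{ODE} gives
\[
\nu|\wt\theta(t,y)|+\int_0^t|\wt p(s,y)|\dd s\le\nu|\theta(0,y)|+\int_0^t|\wt F(s,y)|\dd s .
\]
Thus time integrability of $F$ in $L^2$ propagates $\|\rho-1\|_2$ without decay. This norm plays the role of the low-frequency norm in \cite{LNZ}. The same inequality makes $p$ integrable along each path, and monotonicity of $P$ turns this into $\|p\|_2\lesssim1/t$. All pressure terms in the energy estimate for $(F,\omega,\dot u)$ are then superlinear. Schonbek's Fourier splitting method \cite{S} returns $\|F\|_2\lesssim t^{-7/6}$, which is integrable and closes the argument.

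The tail $t^{-2/3}$ in \eqref{up2} is smaller than $t^{-\alpha}$. Each particle therefore either decays at least as fast as this tail or follows the unforced equation asymptotically. A similar slow--fast alternative is known for damped evolution equations \cite{Ha}. This gives Theorem \ref{T4}. Between slow particles of opposite signs there is a thin layer in which $\nabla\rho$ is not damped, and this layer causes the growth in Theorem \ref{T5}. In Theorem \ref{T6} the coefficient $\rho-1$ is large and does not decay, but its bound in $L^2$ again controls the low frequencies.

\subsection{Organization of the paper}
Section 2 contains the a priori estimates and the proofs of Theorems \ref{T1} and \ref{T2}. Section 3 treats zero sound speed, and Section 4 treats phase mixtures. Standard tools are stated in Appendix A.

\section{Global existence and uniform stability of static states}

The momentum equation reads $\rho\dot u=\nabla F-\mu\curl\omega$. As long as $\rho\in I'$, the Calder\'on--Zygmund inequality and \eqref{GN} give, for $1<q<\infty$,
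\begin{equation}\label{ell}
\begin{gathered}
\|\nabla(F,\omega)\|_q\lesssim\|\dot u\|_q,\qquad\|\nabla u\|_q\lesssim\|(\dv u,\omega)\|_q\lesssim\|(F,\omega,p)\|_q,\\
\|(F,\omega)\|_\infty\lesssim\|\dot u\|_2^{1/2}\|\nabla\dot u\|_2^{1/2}.
\end{gathered}
\end{equation}
The pressure satisfies
\begin{equation}\label{peq}
\partial_tp=-\dv(pu)+\big(p-\rho P'(\rho)\big)\dv u .
\end{equation}
Define
\[
H=\rho\int_\sigma^\rho\frac{P(r)}{r^2}\dd r,\qquad B=\{|\theta(0)|>\delta\},\qquad
\mathcal E_0=\|u_0\|_{H^1}^2+\int_{B^c}H(0)\dd y+|B| .
\]
Since $|H|\lesssim\theta^2$, we have $\mathcal E_0\lesssim\|u_0\|_{H^1}^2+\|\rho_0-\bar\rho\|_2^2$.

\begin{prop}\label{P1}
Let $\bar\rho$ take its values in $\mathcal S$, and let $\mathcal E_0\le1$. Suppose that a strong solution on $[0,T]$ satisfies
\begin{equation}\label{boot}
\rho\in I',\qquad\|\nabla u\|_2\le1,\qquad|\wt\theta|\le2\delta\ \text{ on }B^c .
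\end{equation}
Then
\begin{equation}\label{apriori}
\begin{aligned}
&\sup_{[0,T]}\big(\|u\|_{H^1}^2+\|p\|_2^2+\tau\|\dot u\|_2^2\big)\\
&\qquad+\int_0^T\big(\|(\nabla u,\dot u)\|_2^2+\tau\|\nabla\dot u\|_2^2+\tau^{1/2}\|(F,\omega)\|_\infty^2\big)\dd t\lesssim\mathcal E_0 .
\end{aligned}
\end{equation}
\end{prop}

\subsection{A priori estimates}
We prove Proposition \ref{P1} through two lemmas.

\begin{lem}\label{L1}
Under the assumptions of Proposition \ref{P1},
\[
\sup_{[0,T]}\|(u,p)\|_2^2+\int_0^T\|\nabla u\|_2^2\dd t\lesssim\mathcal E_0 .
\]
\end{lem}

\begin{proof}
Since $\sigma$ is constant along paths, differentiation in Lagrangian variables gives $\ddt\int H\dd x=-\int p\dv u\dd x$. Hence
\begin{equation}\label{energy}
\ddt\int\Big(\frac12\rho|u|^2+H\Big)\dd x+\mu\|\nabla u\|_2^2+(\mu+\lambda)\|\dv u\|_2^2=0 .
\end{equation}
Outside $X_t(B)$, the function $P$ has the sign of $\rho-\sigma$ between $\sigma$ and $\rho$, and $P(\sigma)=0$. If $L$ is its Lipschitz constant, then $\int_\sigma^\rho P\dd r\ge p^2/(2L)$. Thus $p^2\lesssim H$ there. On $X_t(B)$ both $p$ and $H$ are bounded, and $|X_t(B)|\lesssim|B|$. It remains to integrate \eqref{energy}.
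\end{proof}

The next lemma contains Hoff's two estimates \cite{H95}. We keep the factor $|p|+|P'(\rho)|$, which is needed in Section 3.

\begin{lem}\label{L2}
Let $W=\frac\mu2|\nabla u|^2+\frac{\mu+\lambda}2(\dv u)^2-p\dv u$. Every strong solution with $\rho\in I'$ satisfies
\begin{align}
\ddt\int W\dd x+\|\sqrt\rho\,\dot u\|_2^2&\lesssim\|\nabla u\|_2^2+\|\nabla u\|_3^3,\label{H1}\\
\ddt\|\sqrt\rho\,\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2&\lesssim\|\nabla u\|_4^4+\big\|(|p|+|P'(\rho)|)\nabla u\big\|_2^2 .\label{H2}
\end{align}
\end{lem}

\begin{proof}
Write $D_t=\partial_t+u\cdot\nabla$ and $\Sigma_{ij}=\mu\partial_ju_i+((\mu+\lambda)\dv u-p)\delta_{ij}$, so that $\rho\dot u_i=\partial_j\Sigma_{ij}$. We have
\[
\partial_j\dot u_i=D_t\partial_ju_i+\partial_ju_k\,\partial_ku_i,\qquad D_tp=-\rho P'(\rho)\dv u .
\]
Consequently $\Sigma_{ij}\partial_j\dot u_i=D_tW+O(|\nabla u|^2+|\nabla u|^3)$. Testing the momentum equation with $\dot u$ gives \eqref{H1}.

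Next apply $\partial_t+\dv(u\,\cdot\,)$ to the momentum equation. This gives
\[
\rho D_t\dot u_i=\partial_j\big(D_t\Sigma_{ij}+\Sigma_{ij}\dv u-\Sigma_{ik}\partial_ku_j\big)=(\mathcal A\dot u)_i+\partial_jR_{ij},
\]
where $|R|\lesssim|\nabla u|^2+(|p|+|P'(\rho)|)|\nabla u|$. For a strong solution this identity holds in $L^2_TH^{-1}$, and $\dot u\in\mathcal C([0,T];L^2)\cap L^2_TH^1$. Testing with $\dot u$ gives \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
The pressure is bounded, so $(\dv u)^4\lesssim(\dv u)^2(1+F^2)$. Young's inequality gives $\|\dv u\|_4^4\lesssim\|\nabla u\|_2^2+\|F\|_4^4$. By \eqref{boot} and Lemma \ref{L1}, $\|(F,\omega)\|_2\lesssim1$. Using $\|f\|_4^4\lesssim\|f\|_2\|\nabla f\|_2^3$ and \eqref{ell}, we obtain
\begin{equation}\label{L4}
\|\nabla u\|_4^4\lesssim\|\nabla u\|_2^2+\|\dot u\|_2^3 .
\end{equation}
It follows that $\|\nabla u\|_3^3\le\|\nabla u\|_2\|\nabla u\|_4^2\lesssim\|\nabla u\|_2^2+\|\nabla u\|_2\|\dot u\|_2^{3/2}$. Hence \eqref{H1} becomes
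\[
\ddt\int W\dd x+\frac12\|\sqrt\rho\,\dot u\|_2^2\lesssim\|\nabla u\|_2^2 .
\]
Since $\int W\dd x\ge\frac\mu4\|\nabla u\|_2^2-C\|p\|_2^2$, Lemma \ref{L1} yields $\sup\|\nabla u\|_2^2+\int_0^T\|\dot u\|_2^2\dd t\lesssim\mathcal E_0$. From \eqref{H2} and \eqref{L4},
\[
\ddt\big(\tau\|\sqrt\rho\,\dot u\|_2^2\big)+\mu\tau\|\nabla\dot u\|_2^2\lesssim\|(\nabla u,\dot u)\|_2^2+\|\dot u\|_2^2\,\tau\|\sqrt\rho\,\dot u\|_2^2 .
\]
Gronwall's inequality gives the weighted bounds for $\dot u$. The last term in \eqref{apriori} is then controlled by \eqref{ell}.
\end{proof}

\subsection{Construction of global solutions}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: data in $H^2$.} Let $(\rho,u)$ be the strong solution of Lemma \ref{A1}, with lifespan $T^*$. As long as \eqref{boot} holds, \eqref{apriori} gives $\|\nabla u\|_2\le C\eps$ and
\begin{equation}\label{Fsmall}
\int_s^t\|F\|_\infty\dd s'\le C\eps(1+t-s),\qquad 0\le s\le t .
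\end{equation}
Apply Lemma \ref{A4} to \eqref{ODE}. For small $\eps_0$, the function $\log\wt\rho$ cannot cross $\log r+[\delta,\frac32\delta]$ upward if $r\in\mathcal S\cup\{\rho^*\}$. Nor can it cross $\log r-[\delta,\frac32\delta]$ downward if $r\in\mathcal S\cup\{\rho_*\}$. All three conditions in \eqref{boot} are thus strictly improved. By continuity they hold on $[0,T^*)$.

The function $\ell=\log\rho$ solves $D_t\ell=-(p+F)/\nu$, so
\[
\ddt\|\ell\|_{H^2}\lesssim\|\nabla u\|_\infty\|\ell\|_{H^2}+\|\nabla^2u\|_4\|\nabla\ell\|_4+\|(p,F)\|_{H^2}.
\]
Since $\ell$ is bounded, $\|\nabla\ell\|_4^2+\|p\|_{H^2}\lesssim\|\ell\|_{H^2}$. The equation $\mathcal Au=\rho\dot u+\nabla p$ gives $\|\nabla^2u\|_4\lesssim\|\dot u\|_4+\|\nabla\ell\|_4$ and
\begin{equation}\label{lip}
\|\nabla u\|_\infty\lesssim\|\dot u\|_{L^2\cap L^4}+\|\nabla^2\Delta^{-1}p\|_\infty,\qquad
\|\nabla F\|_{H^1}\lesssim(1+\|\nabla\ell\|_4)\|\dot u\|_{H^1}.
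\end{equation}
By \eqref{BKM}, the quantity $N=e+\|\ell\|_{H^2}$ satisfies $N'\lesssim(1+\|\dot u\|_{H^1})N\log N$. If $T^*$ were finite, \eqref{apriori} would bound $N$ on $[T^*/2,T^*)$. It would then also bound $\|u\|_{H^2}\lesssim\|(u,\dot u,\nabla p)\|_2$. This contradicts Lemma \ref{A1}, so $T^*=\infty$.

\smallskip
\emph{Step 2: general data.} Replace $\bar\rho$ and $\rho_0$ by $1$ on $\{|x|>n\}$, and call the first of the resulting functions $\bar\rho^n$. Mollify the second, changing it by at most $1/n$ in $L^2$, to obtain $\rho_0^n$. Let $u_0^n\to u_0$ be mollifications of $u_0$. Then $\rho_0^n\in I$ and $\|\rho_0^n-\bar\rho^n\|_2\le\|\rho_0-\bar\rho\|_2+1/n$. After decreasing $\eps_0$, Step 1 gives strong solutions $(\rho^n,u^n)$ that satisfy \eqref{apriori} uniformly. Below we pass to subsequences, and we may assume $\rho^n_0\to\rho_0$ almost everywhere.

By \eqref{ell} and \eqref{GN}, $\|\nabla u^n\|_6\lesssim\tau^{-1/2}$ and $\|u^n\|_\infty\lesssim\tau^{-1/4}$. Hence $\partial_tu^n$ is bounded in $L^2_TL^2$. Therefore $u^n\to u$ in $\mathcal C([0,T];L^2_{\rm loc})$ and locally uniformly for $t>0$. By \eqref{LL}, $\tau^{1/4}\|u^n\|_{LL}$ is bounded in $L^2(0,T)$. Lemma \ref{A3} and the Arzel\`a--Ascoli theorem show that the flows $X^n$ and their inverses converge locally uniformly to the flow $X$ of $u$ and its inverse.

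Moreover, $F^n$ converges weakly to some $F$ in $L^2(h,T;W^{1,6})$ for every $h>0$, and $\int_0^h\|F^n\|_\infty\dd t\lesssim h^{1/4}$ for $h\le1$. Since $W^{1,6}\subset C^{1/2}$, it follows that for all $t$ and $y$,
\[
\int_0^tF^n(s,X^n_s(y))\dd s\longrightarrow\int_0^tF(s,X_s(y))\dd s .
\]
Apply Gronwall's inequality to the integrated form of \eqref{ODE}. For almost every $y$, $\rho^n(t,X^n_t(y))$ converges to the solution $\wt\rho(t,y)$ of \eqref{ODE} with initial value $\rho_0(y)$.

The Jacobians of $X^n_t$ are bounded above and below. Approximating $\wt\rho(t,\cdot)$ in $L^1_{\rm loc}$ by continuous functions, we deduce that
\[
\rho^n(t)\to\rho(t):=\wt\rho(t)\circ X_t^{-1}\quad\text{in }L^1_{\rm loc}.
\]
We can now pass to the limit in \eqref{NS}, in $F^n=\nu\dv u^n-P(\rho^n)$, and in the push-forward identity. Thus $(\rho,u)$ is a solution. By lower semicontinuity it satisfies \eqref{apriori} with right-hand side $C\eps^2$, and \eqref{Fsmall}.

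\smallskip
\emph{Step 3: behavior of the particles.} If $|\theta(0,y)|\le\delta$, then Lemma \ref{A4} gives $|\wt\theta(t,y)|\le2\delta$ as in Step 1. Since $\int_1^\infty\|F\|_\infty^2\dd t<\infty$, the constant $C\eps$ in \eqref{Fsmall} can be made arbitrarily small by taking $s$ large. Fix $0<\delta'<\delta$. By Lemma \ref{A4}, after some time $|\wt\theta|$ leaves $[\delta',2\delta]$ within a bounded delay and cannot cross $[\delta',2\delta']$ upward. These times do not depend on $y$. Hence $\wt\theta\to0$ uniformly.
\end{proof}

\subsection{Instability of the other static states}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\bar\rho=r\in\mathcal Z\setminus\mathcal S$ on a set of positive measure. Either $P<0$ on $(r,re^{2\delta}]$ or $P>0$ on $[re^{-2\delta},r)$. The two cases are symmetric, and we treat the first. For $0<\gamma<\delta$, the solution of $\nu\ell'=-P(re^\ell)$ with $\ell(0)=\gamma$ reaches $2\delta$ at a finite time $T$.

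Take $u_0=0$ and $\rho_0=\bar\rho e^{\gamma\phi}$. Here $0\le\phi\le1$, $\phi$ vanishes outside $\{\bar\rho=r\}$, and $\phi=1$ on a set of positive measure. We choose $\|\phi\|_1$ small depending on $T$.

For any static state we have $|p|\lesssim|\theta|$ while $\rho\in I'$. Strong solutions therefore satisfy
\[
\ddt\int\rho(|u|^2+\theta^2)\dd x+\mu\|\nabla u\|_2^2\lesssim\int\rho\theta^2\dd x .
\]
So Lemma \ref{L1} holds on $[0,T]$ with $e^{CT}\|\rho_0-\bar\rho\|_2^2$ in place of $\mathcal E_0$, and without the third condition in \eqref{boot}. That condition was used nowhere else. Steps 1 and 2 now give a solution on $[0,T]$ with $\int_0^T\|F\|_\infty\dd t\le C_T\|\phi\|_2$. Gronwall's inequality in \eqref{ODE} yields $\wt\theta(T)>\delta$ on $\{\phi=1\}$ if $\|\phi\|_1$ is small. Since $\gamma$ is arbitrary, the first claim follows. If $\bar\rho\equiv r$, take $\phi\in C_c^\infty$ and use only Step 1, with $\ell=\log(\rho/r)$.
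\end{proof}

\section{Sharp time decay rate at zero sound speed}

In this section we assume (Z), and we fix an admissible $\delta$ with $P'\ge0$ on $I'$. We may assume $\eps>0$. The function $g(\theta)=P(e^\theta)$ satisfies, for $e^\theta\in I'$,
\begin{equation}\label{g}
g(\theta)/\theta^m\simeq1,\qquad0\le g'(\theta)\lesssim|\theta|^{m-1}\lesssim|g(\theta)|^{2/3}.
\end{equation}
In particular $|p|+|P'(\rho)|\lesssim|p|^{2/3}$. Also $\mathcal E_0\lesssim\|u_0\|_{H^1}^2+\|\theta(0)\|_4^4\lesssim\eps_1^2$.

\subsection{The upper bound estimates}
The approximation in Section 2 does not increase $\eps$ or $\eps_1$, and \eqref{up1}--\eqref{up2} survive passage to the limit. In this subsection we may therefore assume that the solution is strong. Set
\[
Y=\nu^{-1}\|F\|_2^2+\mu\|\omega\|_2^2+\|\sqrt\rho\,\dot u\|_2^2,
\]
and introduce the time-weighted functional
\[
\mathcal D(T)=\sup_{1\le t\le T}\Big\{t^{7/6}\Big(Y(t)+\int_t^T\|\dot u\|_{H^1}^2\dd s\Big)^{1/2}+t^{2/3}\|u(t)\|_2\Big\}.
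\]
It is continuous in $T$, and $\mathcal D(1)\lesssim\eps_1$ by \eqref{apriori}. In the next three lemmas we fix $T\ge1$ and assume that
\[
\eta:=\eps+\mathcal D(T)\le1 .
\]
Note that $\|(F,\omega)\|_{L^2\cap L^6}\lesssim Y^{1/2}$ and $\|F\|_\infty\lesssim\|\dot u\|_{H^1}$ by \eqref{ell}.

\begin{lem}[Density and pressure]\label{L3}
For $0\le t\le T$,
\[
\|\theta\|_{L^2\cap L^6}\lesssim\eta,\qquad\|p\|_{L^2\cap L^6}\lesssim\eta\jt^{-1},\qquad\|p\|_1\lesssim\eta^2\jt^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\Theta(y)=|\theta(0,y)|+\nu^{-1}\int_0^T|\wt F(s,y)|\dd s$. We use \eqref{apriori} on $[0,1]$ and the integrability of $s^{-7/6}$ on $[1,\infty)$ to get $\|\Theta\|_{L^2\cap L^6}\lesssim\eta$. Since $p$ and $\theta$ have the same sign, \eqref{ODE} gives $\nu\partial_t|\wt\theta|+|\wt p|\le|\wt F|$. Therefore
\begin{equation}\label{path}
\sup_{[0,T]}|\wt\theta|\le\Theta,\qquad\int_0^T|\wt p|\dd s\le\nu\Theta .
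\end{equation}
This proves the first bound, and the second for $t\le2$.

Next, $\nu\partial_t\wt p=-g'(\wt\theta)(\wt p+\wt F)$. By \eqref{g},
\[
\nu\partial_t|\wt p|\le g'(\wt\theta)\big(|\wt F|-|\wt p|\big)\le C|\wt p|^{2/3}\big(|\wt F|-|\wt p|\big)_+\le C|\wt F|^{5/3}.
\]
Let $t\ge2$. Integrate from $s$ to $t$, average over $s\in[t/2,t]$, and use \eqref{path}. This gives
\[
|\wt p(t)|\lesssim\frac\Theta t+\int_{t/2}^t|\wt F|^{5/3}\dd s .
\]
For $q=2$ and $q=6$, the $L^q$ norm of the last term is at most
\[
C\int_{t/2}^t\|F\|_q\|F\|_\infty^{2/3}\dd s\lesssim\eta t^{-7/6}\,t^{2/3}\big(\eta^2t^{-7/3}\big)^{1/3}=\eta^{5/3}t^{-23/18}.
\]
The second bound follows. Finally $|p|\lesssim|p|^{1/2}|\theta|^{3/2}$, so $\|p\|_1\lesssim\|p\|_2^{1/2}\|\theta\|_2^{3/2}$.
\end{proof}

\begin{lem}[Energy estimate]\label{L4e}
There is $c>0$ such that, for $1\le t\le T$,
\begin{equation}\label{Yineq}
Y'+c\|\dot u\|_{H^1}^2\lesssim(\eta/t)^{10/3}.
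\end{equation}
\end{lem}

\begin{proof}
Test $\rho\dot u=\nabla F-\mu\curl\omega$ with $\partial_tu$, and use $\nu\dv\partial_tu=\partial_tF+\partial_tp$. We find
\[
\frac12\ddt\big(\nu^{-1}\|F\|_2^2+\mu\|\omega\|_2^2\big)+\|\sqrt\rho\,\dot u\|_2^2=\int\rho\dot u\cdot(u\cdot\nabla u)\dd x-\frac1\nu\int F\,\partial_tp\dd x .
\]
By \eqref{peq} and \eqref{ell}, the right-hand side is at most
\[
C\|\dot u\|_2\Big(\|u\|_6\|(\nabla u,p)\|_3+\big\||p|^{2/3}\nabla u\big\|_{6/5}\Big).
\]
Combining this with \eqref{H2} gives
\[
Y'+c\|\dot u\|_{H^1}^2\lesssim\|\nabla u\|_2^2\|(\nabla u,p)\|_3^2+\|\nabla u\|_4^4+\big\||p|^{2/3}\nabla u\big\|_{L^{6/5}\cap L^2}^2 .
\]
By H\"older's inequality, the last term is at most $C\|p\|_2^{4/3}\|\nabla u\|_{L^2\cap L^6}^2$. Lemma \ref{L3} and \eqref{ell} give $\|(\nabla u,p)\|_{L^2\cap L^6}\lesssim\eta/t$, and \eqref{Yineq} follows.
\end{proof}

\begin{lem}[Low frequencies]\label{L5}
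Let $K\ge1$ and $\zeta(t)=(K/(K+t))^{1/2}$. For $1\le t\le T$ and $|\xi|\le\zeta(t)$,
\[
|\wh u(t,\xi)|\le C_K(\eps_1+\eta^2),\qquad|(\wh F,\wh\omega)(t,\xi)|\le C_K(\eps_1+\eta^2)t^{-1/2}.
\]
\end{lem}

\begin{proof}
The momentum $M=\rho u$ solves
\[
\partial_tM-\mathcal AM=\mathcal A\big((1-\rho)u\big)-\dv(\rho u\otimes u)-\nabla p .
\]
On $[0,T]$ we have $\|u(s)\|_2\lesssim\eta\langle s\rangle^{-2/3}$. The bound for the density in Lemma \ref{L3} then gives $\|(1-\rho)u\|_1\lesssim\eta^2\langle s\rangle^{-2/3}$. By Duhamel's formula,
\[
|\wh M(t,\xi)|\lesssim\|u_0\|_1+\eta^2\int_0^t\big(|\xi|^2\langle s\rangle^{-2/3}+|\xi|\langle s\rangle^{-4/3}+|\xi|\langle s\rangle^{-1/2}\big)\dd s\le C_K(\eps_1+\eta^2).
\]
To conclude, use $u=M+(1-\rho)u$ and $|(\wh F,\wh\omega)|\lesssim|\xi||\wh u|+\|p\|_1$.
\end{proof}

\begin{proof}[Proof of \eqref{up1} and \eqref{up2}]
Since $\zeta\le1$, \eqref{ell} and Plancherel's theorem give
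\[
\|\dot u\|_2^2\ge c'\zeta^2Y-C\zeta^2\int_{|\xi|\le\zeta}|(\wh F,\wh\omega)|^2\dd\xi,
\]
with $c'>0$ independent of $K$. Fix $K$ so that $cc'K\ge3$. Lemmas \ref{L4e} and \ref{L5} yield
\[
Y'+\frac{3}{K+t}Y\lesssim\eta^{10/3}t^{-10/3}+(\eps_1+\eta^2)^2t^{-7/2}.
\]
Multiply by $(K+t)^3$ and integrate over $[1,t]$. Then integrate \eqref{Yineq} over $[t,T]$. We obtain
\[
Y(t)+\int_t^T\|\dot u\|_{H^1}^2\dd s\lesssim(\eps_1+\eta^{5/3})^2t^{-7/3}.
\]
For $|\xi|>\zeta$ we use $|\xi||\wh u|\lesssim|(\wh F,\wh\omega,\wh p)|$. Since $\|p\|_{\dot H^{-1}}\lesssim\|p\|_{6/5}\le\|p\|_1^{2/3}\|p\|_2^{1/3}$, we get
\[
\|u\|_2\lesssim\zeta^{3/2}(\eps_1+\eta^2)+\zeta^{-1}Y^{1/2}+\|p\|_{6/5}\lesssim(\eps_1+\eta^{5/3})t^{-2/3}.
\]
Thus $\mathcal D(T)\lesssim\eps_1+\mathcal D(T)^{5/3}$ whenever $\eta\le1$. For small $\eps$, continuity gives $\mathcal D(T)\lesssim\eps_1\lesssim\eps$ for all $T$. Together with Lemma \ref{L3} and \eqref{apriori}, this proves \eqref{up1}. The Cauchy--Schwarz inequality on dyadic time intervals gives
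\begin{equation}\label{udot}
\int_t^\infty\|\dot u\|_{H^1}\dd s\lesssim\eps_1t^{-2/3},\qquad t\ge1 .
\end{equation}
Combined with \eqref{apriori} on $[0,1]$, this proves \eqref{up2}.
\end{proof}

\subsection{The exact rate for the density}
We return to the general solution of Theorem \ref{T1}. By \eqref{up2} there is a constant $C_1$ such that
\[
\nu^{-1}\int_t^\infty\|F\|_\infty\dd s\le\beta(t):=C_1\eps_1\jt^{-2/3}.
\]
For a particle $y$ at which \eqref{ODE} holds, define
\[
\vartheta(t)=\wt\theta(t,y)-\nu^{-1}\int_t^\infty\wt F(s,y)\dd s,\qquad t_0(y)=\inf\{t\ge0:|\vartheta(t)|>2\beta(t)\}\in[0,\infty].
\]
Then $\vartheta$ is of class $C^1$, $|\vartheta-\wt\theta|\le\beta$, and $\nu\vartheta'=-g(\wt\theta)$.

\begin{lem}\label{L6}
Let $\eps$ be small. For $t<t_0$ we have $|\wt\theta|\le3\beta$. For $t>t_0$ we have $|\vartheta|>2\beta$ and $\frac12\le\wt\theta/\vartheta\le\frac32$. In the latter range,
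\begin{equation}\label{star}
c_2\le\ddt|\vartheta|^{1-m}\le C_2,\qquad\ddt|\vartheta|^{1-m}=\Lambda^{1-m}+O\Big(|\wt\theta|+\frac\beta{|\vartheta|}\Big).
\end{equation}
The positive constants $c_2,C_2$ and the implicit constant do not depend on $y$ or on the data.
\end{lem}

\begin{proof}
The first claim follows from the definition of $t_0$. At any time at which $|\vartheta|=2\beta$, \eqref{g} gives
\[
-\ddt\log|\vartheta|\le C\beta^2\le C\eps_1^2\jt^{-4/3}<\tfrac23\jt^{-1}=-\ddt\log\beta .
\]
So $|\vartheta|/\beta$ cannot return to the value $2$ after exceeding it. This proves the second claim. Since $m$ is odd,
\[
\ddt|\vartheta|^{1-m}=\frac{m-1}\nu\,\frac{g(\wt\theta)}{\wt\theta^{\,m}}\Big(\frac{\wt\theta}\vartheta\Big)^m .
\]
Now \eqref{star} follows from \eqref{g} and $g(\theta)=\kappa\theta^m(1+O(\theta))$.
\end{proof}

\begin{proof}[Proof of \eqref{up3} and of Theorem \ref{T4}]
Let $t\ge1$. If $t_0\le t/2$, then \eqref{star} gives $|\vartheta(t)|^{1-m}\ge c_2t/2$. If $t_0>t/2$, then $|\vartheta(t)|\le2\beta(t/2)$, because $|\vartheta|$ decreases after $t_0$. Since $\alpha\le\frac12<\frac23$, we conclude that
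\begin{equation}\label{sup}
\|\theta\|_\infty\lesssim\jt^{-\alpha},\qquad\|p\|_\infty\lesssim\jt^{-1-\alpha}.
\end{equation}
With \eqref{up2}, this proves \eqref{up3} and completes the proof of Theorem \ref{T3}.

Fix $\Lambda'>\Lambda$. By \eqref{star} and \eqref{sup}, there is $t_1$, independent of $y$, with the following property: if $s\ge t_1$ and $|\vartheta(s)|\ge\Lambda s^{-\alpha}$, then $(|\vartheta|^{1-m})'(s)\ge(\Lambda')^{1-m}$. Suppose that $t>t_1$ and $|\vartheta(t)|>\Lambda t^{-\alpha}$. Integrate from the last $s\in[t_1,t]$ with $|\vartheta(s)|=\Lambda s^{-\alpha}$, or from $t_1$ if there is no such $s$. In both cases $|\vartheta(t)|^{1-m}\ge(\Lambda')^{1-m}(t-t_1)$. Letting $\Lambda'\downarrow\Lambda$, we get
\[
\limsup_{t\to\infty}t^\alpha\|\theta(t)\|_\infty\le\Lambda .
\]

If $t_0(y)<\infty$, the first part of \eqref{star} gives $|\vartheta|\simeq t^{-\alpha}$ for large $t$. Hence $\beta/|\vartheta|\to0$, and the second part gives $t^\alpha|\wt\theta(t,y)|\to\Lambda$. If this happens on a set of positive measure, then \eqref{exact} follows from the upper bound, Fatou's lemma and $\rho-1=\theta+O(\theta^2)$. Otherwise $t_0=\infty$ almost everywhere, and $\|\rho-1\|_\infty\le3\rho^*\beta$ for all $t\ge0$. We may take $C_*=3\rho^*C_1$.
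\end{proof}

\subsection{Derivatives of the density}

\begin{proof}[Proof of Theorem \ref{T5}]
(i) Differentiate $\nu D_t\theta=-g(\theta)-F$. Since $g'\ge0$, for $q=2$ and $q=4$ we get
\[
\ddt\|\nabla\theta\|_q\lesssim\|\nabla u\|_\infty\|\nabla\theta\|_q+\|\dot u\|_q .
\]
By \eqref{apriori}, \eqref{udot} and $\|\dot u\|_4\lesssim\|\dot u\|_2^{1/4}\|\nabla\dot u\|_2^{3/4}$, we have $\int_0^\infty\|\dot u\|_{L^2\cap L^4}\dd t\lesssim\eps_1$. As long as $\int_0^t\|\nabla u\|_\infty\dd s\le1$, it follows that $\|\nabla\theta\|_q\lesssim\|\nabla\rho_0\|_q+\eps_1$. Then \eqref{g}, \eqref{sup} and \eqref{up1} give
\[
\|\nabla p\|_4\lesssim\jt^{-1},\qquad\|p\|_4\le\|p\|_2^{1/2}\|p\|_\infty^{1/2}\lesssim\eps^{1/2}\jt^{-1-\alpha/2}.
\]
By \eqref{GN},
\[
\|\nabla^2\Delta^{-1}p\|_\infty\lesssim\|p\|_4^{1/4}\|\nabla p\|_4^{3/4}\lesssim\eps^{1/8}\jt^{-1-\alpha/8}.
\]
Now \eqref{lip} gives $\int_0^t\|\nabla u\|_\infty\dd s\lesssim\eps^{1/8}$, and (i) follows by continuity.

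\smallskip
(ii) In this part constants may depend on $a$ and $b$, but not on $\gamma$. We have $\eps\lesssim\gamma$ and $\eps_1\lesssim\gamma^{5/3}$. By (i), the maps $X_t$ are uniformly bi-Lipschitz. After a rigid motion, there are a box $[-h,h]\times Q$ and $c_0>0$ such that
\[
\partial_1a\ge c_0\ \text{ in the box},\qquad\pm a(\pm h,y')\ge c_0\ \text{ for }y'\in Q .
\]

We first control the gradient of the forcing on most lines in the $y_1$ direction. Since $\|\dot u(0)\|_2\lesssim\gamma^2$, we can integrate \eqref{H2} without the weight $\tau$, using \eqref{L4}. This gives $\int_0^1\|\dot u\|_{H^1}^2\dd t\lesssim\gamma^{10/3}$. By \eqref{udot} and \eqref{lip}, the function
\[
G(y)=\int_0^\infty|\nabla F|(t,X_t(y))\dd t
\]
satisfies $\|G\|_{H^1}\lesssim\gamma^{5/3}$. The one-dimensional Sobolev inequality gives the same bound for $\sup_{y_1}G$ in $L^2(\R^2_{y'})$. For small $\gamma$, Chebyshev's inequality provides a set $Q'\subset Q$ with $|Q'|\ge|Q|/2$ such that $G\le\gamma^{4/3}$ on $\R\times Q'$.

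On the faces $y_1=\pm h$ we have $\pm\vartheta(0)\ge c_0\gamma/2>2\beta(0)$. Hence $t_0=0$ there, and $\vartheta$ keeps its sign. Set $L_t=\frac12(2C_2t)^{-\alpha}$. For all large $t$, Lemma \ref{L6} gives
\begin{equation}\label{faces}
\pm\wt\theta(t,\pm h,y')\ge L_t\quad\text{for }y'\in Q,\qquad\beta(t)\le L_t .
\end{equation}

Fix such a time, and consider a point $y$ of the box with $|\wt\theta(t,y)|\le L_t$. Then $|\vartheta(t)|^{m-1}\le1/(2C_2t)$. By \eqref{star}, $|\vartheta(s)|^{m-1}\le1/(C_2t)$ for $t_0<s\le t$. For $s<t_0$ we have $|\wt\theta(s)|\le3\beta(s)$. Therefore
\[
A(t):=\nu^{-1}\int_0^tg'(\wt\theta(s,y))\dd s\lesssim\int_0^\infty\beta^2\dd s+1\lesssim1 .
\]
Differentiating \eqref{ODE} in $y_1$ gives, almost everywhere,
\[
\partial_1\wt\theta(t)=e^{-A(t)}\gamma\,\partial_1a-\nu^{-1}\int_0^te^{A(s)-A(t)}\partial_1\wt F(s)\dd s .
\]
The function $A$ is nondecreasing. So at almost every such point with $y'\in Q'$,
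\[
\partial_1\wt\theta(t,y)\ge2c\gamma-CG(y)\ge c\gamma
\]
for some $c>0$, provided that $\gamma$ is small.

By \eqref{faces}, the function $\wt\theta(t,\cdot,y')$ runs through all of $[-L_t,L_t]$. Thus
\[
\int_{-h}^h|\partial_1\wt\theta|^4\dd y_1\ge2L_t(c\gamma)^3\quad\text{for almost every }y'\in Q' .
\]
Integrate over $Q'$ and return to Eulerian variables. By \eqref{GN} and \eqref{up3},
\[
\gamma^3t^{-\alpha}\lesssim\|\nabla\rho\|_4^4\lesssim\|\rho-1\|_\infty^2\|\nabla^2\rho\|_2^2\lesssim t^{-2\alpha}\|\nabla^2\rho\|_2^2 .
\]
This proves (ii).
\end{proof}

\section{Optimal time decay rate near coexisting phases}

We work under the assumptions of Theorem \ref{T6}, and constants may depend on $V$. We take $\eps_2$ so small that Theorem \ref{T1} applies and $\|\theta(0)\|_\infty\le\delta$. No further smallness is needed. Then $|\theta|\le2\delta$. Since $P'(\sigma)>0$, we have
\[
|p|\simeq|\rho-\sigma|,\qquad E:=\int\Big(\frac12\rho|u|^2+H\Big)\dd x\simeq\|(u,p)\|_2^2\lesssim\eps_2^2 .
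\]
Moreover $|\{\sigma\ne1\}|\lesssim1$. Hence $\rho-1$ is bounded in $L^2\cap L^\infty$, although it does not decay.

We argue directly on the solution of Theorem \ref{T1}. Equation \eqref{peq} and the equation $\partial_t(\rho/\sigma)+\dv(\rho u/\sigma)=0$ follow from the Lagrangian description in Definition \ref{def}. The identity \eqref{energy} holds because $\partial_tu\in L^2_TL^2$.

\begin{lem}\label{L7}
There is a functional $\mathcal L\simeq E$ such that
\[
\mathcal L'+c\big(\|\nabla u\|_2^2+\Pi^2\big)\le0,\qquad\text{where }\ \Pi=\|\nabla(1-\Delta)^{-1/2}p\|_2 .
\]
\end{lem}

\begin{proof}
Let $J=\int\rho u\cdot\nabla(1-\Delta)^{-1}p\dd x$, so that $|J|\lesssim E$. Both $\rho u$ and $p$ belong to $L^\infty L^2\cap W^{1,\infty}H^{-1}$. Hence $J$ is Lipschitz, and
\begin{align*}
J'+\Pi^2={}&\big\langle\mathcal Au,\nabla(1-\Delta)^{-1}p\big\rangle+\int\rho u\otimes u:\nabla^2(1-\Delta)^{-1}p\dd x\\
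&-\big\langle\partial_tp,(1-\Delta)^{-1}\dv(\rho u)\big\rangle .
\end{align*}
The first two terms are at most $C(1+\|u\|_3)\|\nabla u\|_2\Pi$. For the third, \eqref{peq} and H\"older's inequality give
\begin{gather*}
\|\partial_tp\|_{H^{-1}}\lesssim\|p\|_3\|u\|_6+\|\nabla u\|_2\lesssim\|\nabla u\|_2,\\
\|(1-\Delta)^{-1}\dv(\rho u)\|_{H^1}\lesssim\|\nabla u\|_2+\|\rho-1\|_3\|u\|_6\lesssim\|\nabla u\|_2 .
\end{gather*}
Thus $J'+\frac12\Pi^2\lesssim\|\nabla u\|_2^2$. In view of \eqref{energy}, we take $\mathcal L=E+c_3J$ with $c_3>0$ small.
\end{proof}

\begin{lem}\label{L8}
For $|\xi|\le1$ we have $|(\wh u,\wh p)(t,\xi)|\lesssim\eps_2+|\xi|\int_0^tE^{1/2}\dd s$.
\end{lem}

\begin{proof}
Let $z=\rho/\sigma-1$, $M=\rho u$ and $k=P'(1)$. Then
\begin{equation}\label{cons}
\left\{\begin{aligned}
&\partial_tz+\dv M=\dv\big((1-\sigma^{-1})M\big),\\
&\partial_tM-\mathcal AM+k\nabla z=\mathcal A\big((1-\rho)u\big)+\nabla(kz-p)-\dv(\rho u\otimes u).
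\end{aligned}\right.
\end{equation}
Each of $(1-\sigma^{-1})M$, $(1-\rho)u$, $kz-p$ and $\rho u\otimes u$ has $L^1$ norm at most $CE^{1/2}$. For $kz-p$, note that it is $O(p^2)$ on $\{\sigma=1\}$ and $O(|p|)$ on the complement, which has bounded measure. The homogeneous system does not increase $k|\wh z|^2+|\wh M|^2$. Duhamel's formula therefore gives the stated bound for $(\wh z,\wh M)$. Finally, $\|u-M\|_1+\|p-kz\|_1\lesssim E^{1/2}\lesssim\eps_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Split the frequencies at $\zeta(t)=(K/(K+t))^{1/2}$. We have
\[
\|\nabla u\|_2^2+\Pi^2\ge\frac{\zeta^2}2\|(u,p)\|_2^2-C\zeta^2\int_{|\xi|\le\zeta}|(\wh u,\wh p)|^2\dd\xi .
\]
For a large fixed $K$, Lemmas \ref{L7} and \ref{L8} give
\[
\big((K+t)^2\mathcal L\big)'\lesssim\jt^{-1/2}\Big(\eps_2+\jt^{-1/2}\int_0^tE^{1/2}\dd s\Big)^2 .
\]
If $E^{1/2}\lesssim\eps_2\jt^{-j/4}$ with $j\in\{0,1,2\}$, integration yields $E^{1/2}\lesssim\eps_2\jt^{-(j+1)/4}$. The case $j=0$ is known, so three steps give the first bound in \eqref{mix}.

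Lemma \ref{L7} now gives $\int_t^\infty\|\nabla u\|_2^2\dd s\lesssim\eps_2^2\jt^{-3/2}$. Summing over dyadic intervals, we get $\int_0^\infty\|u\|_6\dd t\lesssim\eps_2$. This proves the second bound in \eqref{mix}.

The function $\bar\rho-\bar\rho\circ X_t$ vanishes outside a set of bounded measure. Hence, for every Lipschitz function $\phi$,
\[
\|\sigma(t)-\bar\rho\|_2\lesssim\|\bar\rho-\bar\rho\circ X_t\|_6\lesssim\|\bar\rho-\phi\|_6+\eps_2\|\nabla\phi\|_\infty .
\]
The first term on the right can be made arbitrarily small. Thus $\sup_t\|\rho(t)-\bar\rho\|_2\to0$ as $\eps_2\to0$.

For the lower bound, let $\mathbb P(\xi)$ be the orthogonal projection onto $\xi^\perp$. For $t\ge1$ and $|\xi|\le t^{-1/2}$, \eqref{cons} gives
\[
\mathbb P(\xi)\wh M(t,\xi)=e^{-\mu t|\xi|^2}\mathbb P(\xi)\wh M(0,\xi)+O(t^{-1/4}).
\]
The function $\wh M(0,\cdot)$ is continuous, and it is nonzero at the origin if $\int\rho_0u_0\dd x\ne0$. Integrating over $|\xi|\le t^{-1/2}$ then gives $\liminf_{t\to\infty}t^{3/4}\|\rho u\|_2>0$. Since $\rho$ is bounded, the proof is complete.
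\end{proof}

\appendix
\section{Analytic tools}

We first state the classical local theory; see for instance \cite{V,CCK,ChK}. The pressure is a lower-order term in this theory, and the sign of $P'$ plays no role. We extend $P$ smoothly from a neighborhood of $I'$ to $[0,\infty)$.

\begin{lem}\label{A1}
Let $r\in\mathcal Z$, $(\rho_0-r,u_0)\in H^2$ and $\inf\rho_0>0$. Then \eqref{NS} has a unique strong solution on an interval whose length is bounded below in terms of $\inf\rho_0$ and $\|(\rho_0-r,u_0)\|_{H^2}$.
\end{lem}

Next come the Gagliardo--Nirenberg inequalities, the logarithmic inequality of Beale, Kato and Majda \cite{BKM}, and the usual log-Lipschitz estimate \cite[Chapters 2--3]{BCD}.

\begin{lem}\label{A2}
For $f,v\in L^2(\R^3)$, whenever the right-hand sides are finite,
\begin{equation}\label{GN}
\begin{gathered}
\|f\|_\infty\lesssim\min\big\{\|f\|_6^{1/2}\|\nabla f\|_6^{1/2},\ \|f\|_4^{1/4}\|\nabla f\|_4^{3/4},\ \|\nabla f\|_{L^2\cap L^4}\big\},\\
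\|\nabla f\|_4^2\lesssim\|f\|_\infty\|\nabla^2f\|_2,
\end{gathered}
\end{equation}
and
\begin{gather}
\|\nabla^2\Delta^{-1}f\|_\infty\lesssim1+\|f\|_2+\|f\|_\infty\log(e+\|f\|_{H^2}),\label{BKM}\\
\|v\|_{LL}\lesssim\|v\|_2+\|\dv v\|_\infty+\|\curl v\|_\infty .\label{LL}
\end{gather}
\end{lem}

\begin{lem}[{\cite[Theorem 3.7]{BCD}}]\label{A3}
A vector field in $L^1(0,T;LL)$ has a unique flow $X_t$, which consists of homeomorphisms. The spatial moduli of continuity of $X_t$ and $X_t^{-1}$ depend only on the norm of the field.
\end{lem}

The last lemma is a variant of the usual barrier argument for the density; compare \cite{H95,HLX}.

\begin{lem}\label{A4}
Let $\nu\ell'=-P(e^\ell)-f$ on a time interval on which $\int_s^t|f|\le\eta(1+t-s)$ for all $s\le t$. Suppose that $P(e^x)\ge c>0$ for $x\in[x_1,x_2]$, that $\eta\le c/2$, and that $\eta<\nu(x_2-x_1)$. Then $\ell$ cannot cross $[x_1,x_2]$ upward, and it cannot stay in this interval for longer than $4\nu(x_2-x_1)/c$. If instead $P(e^x)\le-c$, the same holds for downward crossings.
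\end{lem}

\begin{proof}
If $\ell\in[x_1,x_2]$ on $[s,t]$, then
\[
-\nu(x_2-x_1)\le\nu\big(\ell(t)-\ell(s)\big)\le\eta-\frac c2(t-s).
\]
Both claims follow. The case of the opposite sign is symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. Andrews and J. M. Ball, Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity, \emph{J. Differential Equations} 44 (1982), 306--341.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BJ} D. Bresch and P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

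\bibitem{CHNPS} Y. Chen, Q. He, D. Niu, Y. Peng and X. Shi, Stability of admissible solutions for coexisting phase transitions for one-dimensional compressible van der Waals fluids, arXiv:2608.20060.

\bibitem{CPSW} Y. Chen, Y. Peng, X. Shi and X. Wang, Stationary phase transition states and long-time asymptotics for the Cauchy problem of compressible Navier--Stokes equations with van der Waals equation of state, arXiv:2610.05965.

\bibitem{CK} N. Chikami and T. Kobayashi, Global well-posedness and time-decay estimates of the compressible Navier--Stokes--Korteweg system in critical Besov spaces, arXiv:1812.10948.

\bibitem{CCK} Y. Cho, H. J. Choe and H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, \emph{J. Math. Pures Appl.} 83 (2004), 243--275.

\bibitem{ChK} Y. Cho and H. Kim, On classical solutions of the compressible Navier--Stokes equations with nonnegative initial densities, \emph{Manuscripta Math.} 120 (2006), 91--129.

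\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.

\bibitem{DX} R. Danchin and J. Xu, Optimal time-decay estimates for the compressible Navier--Stokes equations in the critical $L^p$ framework, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 53--90.

\bibitem{F} E. Feireisl, Compressible Navier--Stokes equations with a non-monotone pressure law, \emph{J. Differential Equations} 184 (2002), 97--108.

\bibitem{Ha} A. Haraux, Slow and fast decay of solutions to some second order evolution equations, \emph{J. Anal. Math.} 95 (2005), 297--321.

\bibitem{H95} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

\bibitem{H05} D. Hoff, Compressible flow in a half-space with Navier boundary conditions, \emph{J. Math. Fluid Mech.} 7 (2005), 315--338.

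\bibitem{HK} D. Hoff and M. Khodja, Stability of coexisting phases for compressible van der Waals fluids, \emph{SIAM J. Appl. Math.} 53 (1993), 1--14.

\bibitem{HS} D. Hoff and M. M. Santos, Lagrangean structure and propagation of singularities in multidimensional compressible flow, \emph{Arch. Ration. Mech. Anal.} 188 (2008), 509--543.

\bibitem{HW} X. Hu and G. Wu, Optimal decay rates of isentropic compressible Navier--Stokes equations with discontinuous initial data, \emph{J. Differential Equations} 269 (2020), 8132--8172.

\bibitem{HLX} X. Huang, J. Li and Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 65 (2012), 549--585.

\bibitem{JTW} J. Jang, I. Tice and Y. Wang, The compressible viscous surface-internal wave problem: stability and vanishing surface tension limit, arXiv:1501.07579.

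\bibitem{KN} T. Kobayashi and R. Nakasato, Analyticity and asymptotic behavior of solutions to the compressible Navier--Stokes--Korteweg equations with the zero sound speed in scaling critical spaces, arXiv:2506.01573.

\bibitem{KT} T. Kobayashi and K. Tsuda, Global existence and time decay estimate of solutions to the compressible Navier--Stokes--Korteweg system under critical condition, arXiv:1905.03542.

\bibitem{LNZ} F. Li, J. Ni and Z. Zhang, Uniform stability and optimal time decay rates of the compressible pressureless Navier--Stokes system in the critical regularity framework, arXiv preprint, November 2025.

\bibitem{MN79} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of compressible viscous and heat-conductive fluids, \emph{Proc. Japan Acad. Ser. A} 55 (1979), 337--342.

\bibitem{MN80} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} 20 (1980), 67--104.

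\bibitem{NZ} J. Ni and Z. Zhang, High Mach number limit of the compressible Navier--Stokes equations in critical Besov spaces, arXiv:2606.09808.

\bibitem{P} R. L. Pego, Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability, \emph{Arch. Rational Mech. Anal.} 97 (1987), 353--394.

\bibitem{S} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 88 (1985), 209--222.

\bibitem{V} A. Valli, Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 10 (1983), 607--647.

\bibitem{Z} M. Zodji, Global-in-time discontinuous solutions for the two-phase model of compressible fluids with density-dependent viscosity, arXiv:2510.11383.

\end{thebibliography}

\end{document}
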